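\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{subsection}

\begin{document}
\title[Generic cohomology of Specht modules]
{A short proof of Hemmer's generic cohomology theorem for Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hemmer proved that in odd characteristic $p$ the Specht modules $S^{p\lambda}$
and $S^{p^2\lambda}$ have isomorphic first cohomology. We give a short proof
inside the Young permutation module. Every class has a representative killed by
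the first-order raising operators, and this forces all the higher raising
operators to kill it too, with one possible exception. The exception determines
both groups. We also give an elementary proof of Hemmer's second stability
theorem, on adding a large power of $p$ to the first row.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
Multiplying a partition by $p$ has a meaning for the general linear group, where
it describes the Frobenius twist. The symmetric group has no such twist.
Nevertheless Hemmer \cite[Thm.~6.5.7]{H1} proved that over an algebraically
closed field $k$ of characteristic $p\geq 3$,
\begin{equation}\label{eq:main}
\HH^1(\Sigma_{pd},S^{p\lambda})\cong \HH^1(\Sigma_{p^2d},S^{p^2\lambda})
\end{equation}
for every partition $\lambda\vdash d$. We prove this in Sections \ref{sec:prelim}
and \ref{sec:generic}, under the same hypotheses. Section \ref{sec:second} does
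the same for his second theorem \cite[Thm.~7.1.8]{H1}, which says that adding a
power of $p$ larger than $d$ to $\lambda_1$ does not change the first cohomology
of $S^\lambda$.

\subsection{}
The proof of \eqref{eq:main} in \cite{H1} passes to a Borel subgroup $B$ of
$GL_n(k)$ by a theorem of Kleshchev and Nakano. It then uses Doty's description of
symmetric powers, Andersen's results on Frobenius kernels, and several spectral
sequences. The theorem can also be read off from the later determination of all
the groups $\HH^1(\Sigma_n,S^\mu)$ by Donkin and Geranios \cite{DG}. They too pass
to $B$, and they solve a system of relations coming from divided power operators,
with a long case analysis for three-part partitions.

An approach within the symmetric group was proposed by Hemmer in \cite{H2}.
Weber \cite{W} used it to prove a vanishing theorem for partitions with many rows.
Jolliffe \cite{Jo1} used it to treat two rows, through his classification of
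universal $p$-ary designs \cite{Jo2}, and to give upper bounds in general, through
Specht filtrations. The papers \cite{DG} and \cite{Jo1} are the closest to this
one.

We start from the reduction in \cite{H2}, and like \cite{DG} we use relations
between raising operators. The simplification comes from first moving each class
into the common kernel $K$ of the \emph{first-order} operators. The higher
operators preserve $K$, and $K$ contains almost none of the fixed vectors into
which they have to map the class. This treats any number of rows at once, and
leaves no system of binomial congruences to solve. It is an elementary counterpart
of the use of the normal subgroup $B_1\lhd B$ in \cite{H1}. The resulting formula,
Proposition \ref{prop:formula}, is a special case of the results of \cite{DG};
our contribution is the proof.

Apart from Shapiro's lemma and the long exact sequence, we use only James' kernel
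intersection theorem. Remark \ref{rem:KIT} includes a proof of that as well.

\section{Notation and preliminaries}\label{sec:prelim}
\subsection{}
Our reference for the symmetric group is \cite{J}, but we write tabloids as words.
Let $A=k\langle x_1,\dots,x_r\rangle$ be the free associative algebra, that is,
the tensor algebra of $V=kx_1\oplus\dots\oplus kx_r$. For $\nu\in\mathbb Z^r$ with
sum $n$, let $M^\nu$ be the span of the words in which each $x_i$ occurs $\nu_i$
times, and let $f_\nu$ be the sum of these words. Thus $f_\nu\neq0$ exactly when
$\nu$ is a \emph{composition}, meaning that it has no negative entry. The group
$\Sigma_n$ permutes the positions in a word. This makes $M^\nu$ the Young
permutation module, and its fixed space is $kf_\nu$.

Put $\omega_m=\sum_{\sigma\in\Sigma_m}\sgn(\sigma)x_{\sigma(1)}\cdots
x_{\sigma(m)}$. If $\mu$ is a partition with at most $r$ parts, with column lengths
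$m_1,\dots,m_s$ in any order, then the Specht module $S^\mu$ is the submodule of
$M^\mu$ generated by the polytabloid $\omega_{m_1}\cdots\omega_{m_s}$.

For $1\leq i<r$ and $t\in k$, let $g_i(t)$ be the automorphism of $A$ that sends
$x_{i+1}$ to $x_{i+1}+tx_i$ and fixes the other letters. Then
$$g_i(t)=\sum_{a\geq0}t^aE_i^{(a)},$$
where $E_i^{(a)}$ sums over all ways of changing $a$ occurrences of $x_{i+1}$ in a
word into $x_i$. Since $k$ is infinite, we may compare coefficients of $t$ in
identities involving $g_i(t)$. Let $\eps_1,\dots,\eps_r$ be the standard basis of
$\mathbb Z^r$ and put $\alpha_i=\eps_i-\eps_{i+1}$. Then $E_i^{(a)}$ is a
$\Sigma_n$-homomorphism $M^\nu\to M^{\nu+a\alpha_i}$. Counting how often each word
arises gives, for a composition $\nu$,
\begin{equation}\label{eq:count}
E_i^{(a)}f_\nu=\binom{\nu_i+a}{a}f_{\nu+a\alpha_i},\qquad
E_i^{(a)}E_i^{(b)}=\binom{a+b}{b}E_i^{(a+b)}.
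\end{equation}

Let $q$ be a power of $p$. Expanding $(1+t)^{mq}=(1+t^q)^m$ and
$(1-t)^{-q}=(1-t^q)^{-1}$ gives the two identities in $k$ that we need:
\begin{equation}\label{eq:binom}
\binom{mq}{q}=m,\qquad
\binom{q-1+a}{a}=\begin{cases}1&\text{if } q\mid a,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{}
The maps $E_i^{(a)}$ on $M^\mu$ are James' maps $\psi_{i,\mu_{i+1}-a}$, so his
kernel intersection theorem reads as follows.

\begin{thm}[{\cite[17.18]{J}}]\label{thm:KIT}
Let $\mu$ be a partition. A vector $u\in M^\mu$ lies in $S^\mu$ if and only if
$E_i^{(a)}u=0$ for all $i$ and all $a\geq1$.
\end{thm}

It is enough to test $a\in\{1,p,p^2,\dots\}$. Indeed, if $a=mq$ with $q$ a power
of $p$ and $p\nmid m$, then $E_i^{(a)}=m^{-1}E_i^{(a-q)}E_i^{(q)}$ by
\eqref{eq:count} and \eqref{eq:binom}.

The next statement is a form of Hemmer's criterion \cite[\S3]{H2}. Define
$$Z^\mu=\{u\in M^\mu\mid E_i^{(a)}u\in kf_{\mu+a\alpha_i}
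\text{ for all $i$ and all $a\geq1$}\}.$$

\begin{prop}\label{prop:Z}
For every $\mu\vdash n$ we have
$\HH^1(\Sigma_n,S^\mu)\cong Z^\mu/(kf_\mu+S^\mu)$.
\end{prop}

\begin{proof}
By Shapiro's lemma $\HH^1(\Sigma_n,M^\mu)\cong\Hom(\Sigma_\mu,k)$. This is zero,
since the Young subgroup $\Sigma_\mu$ is generated by involutions and $p$ is odd.
So $\HH^1(\Sigma_n,S^\mu)$ is the cokernel of
$kf_\mu\to(M^\mu/S^\mu)^{\Sigma_n}$. By Theorem \ref{thm:KIT}, we have
$\sigma u-u\in S^\mu$ for all $\sigma\in\Sigma_n$ exactly when every $E_i^{(a)}u$
with $a\geq 1$ is fixed by $\Sigma_n$. Hence
$(M^\mu/S^\mu)^{\Sigma_n}=Z^\mu/S^\mu$.
\end{proof}

\section{Generic cohomology}\label{sec:generic}
\subsection{First-order operators}
Write $E_j=E_j^{(1)}$, and let
$$K=\ker E_1\cap\dots\cap\ker E_{r-1}\subseteq A.$$
We need two standard facts about triangular matrices.

\begin{lem}\label{lem:K}
\begin{itemize}
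\item[]
\item[(a)] If $1\leq j\leq r-2$ and $E_ju=0$, then $E_j^2E_{j+1}u=0$.
\item[(b)] Every $E_i^{(a)}$ maps $K$ into $K$.
\end{itemize}
\end{lem}

\begin{proof}
A linear map $V\to V$ extends uniquely to a derivation of $A$. This extension
respects commutators and conjugation by $g_i(t)$, and $E_j$ is the extension of
the matrix unit $e_{j,j+1}$. Since $[e_{j,j+1},e_{j+1,j+2}]=e_{j,j+2}$ commutes
with $e_{j,j+1}$, we get
$$E_j^2E_{j+1}-2E_jE_{j+1}E_j+E_{j+1}E_j^2=0,$$
and (a) follows.

The $e_{j,j+1}$ generate the Lie algebra of strictly upper triangular matrices, so
the extension of any such matrix kills $K$. One such extension is
$g_i(t)^{-1}E_jg_i(t)$. Thus $E_jg_i(t)v=0$ for $v\in K$, and the coefficient of
$t^a$ gives (b).
\end{proof}

\subsection{Partitions divisible by $p$}
Let $\nu$ be a composition of $n$ whose entries are all divisible by $p$. By
\eqref{eq:count} we have $E_jf_\nu=f_{\nu+\alpha_j}$, which is nonzero when
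$\nu_{j+1}>0$. So for such $\nu$,
\begin{equation}\label{eq:fixed}
f_\nu\in K\quad\text{only if}\quad\nu=(n,0,\dots,0).
\end{equation}

\begin{lem}\label{lem:normalize}
Suppose $\mu$ has exactly $r\geq2$ nonzero parts, all divisible by $p$. Then
$Z^\mu=kf_\mu\oplus(Z^\mu\cap K)$.
\end{lem}

\begin{proof}
The sum is direct by \eqref{eq:fixed}. Let $u\in Z^\mu$. As
$E_1f_\mu=f_{\mu+\alpha_1}$, we can subtract a multiple of $f_\mu$ to arrange that
$E_1u=0$. Now suppose $E_ju=0$ for some $j\leq r-2$, and write
$E_{j+1}u=cf_{\mu+\alpha_{j+1}}$. By Lemma \ref{lem:K}(a) and \eqref{eq:count},
$$0=cE_j^2f_{\mu+\alpha_{j+1}}
=c(\mu_j+1)(\mu_j+2)f_{\mu+2\alpha_j+\alpha_{j+1}}
=2c\,f_{\mu+2\eps_j-\eps_{j+1}-\eps_{j+2}}.$$
The last index is a composition and $p$ is odd, so $c=0$. By induction $u\in K$.
\end{proof}

\begin{prop}\label{prop:formula}
Let $\mu\vdash n$ have all its parts divisible by $p$. Then
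$$\HH^1(\Sigma_n,S^\mu)\cong
\begin{cases}k&\text{if $\mu=(n-q,q)$ with $q$ a power of $p$,}\\
0&\text{otherwise.}\end{cases}$$
\end{prop}

\begin{proof}
Take $r$ to be the number of nonzero parts of $\mu$. If $r\leq1$ then
$S^\mu=M^\mu$, and the cohomology is zero. Let $r\geq2$ and put $W=Z^\mu\cap K$.
Since $S^\mu\subseteq W$, Proposition \ref{prop:Z} and Lemma \ref{lem:normalize}
give $\HH^1(\Sigma_n,S^\mu)\cong W/S^\mu$.

Suppose $E_i^{(q)}u\neq0$, where $u\in W$ and $q$ is a power of $p$. Then $q>1$
because $u\in K$, so all entries of $\nu=\mu+q\alpha_i$ are divisible by $p$. The
vector $E_i^{(q)}u$ is a multiple of $f_\nu$, and it lies in $K$ by Lemma
\ref{lem:K}(b). Hence $\nu=(n,0,\dots,0)$ by \eqref{eq:fixed}. This forces $i=1$
and $\mu=(n-q,q)$.

By Theorem \ref{thm:KIT} and the comment after it, we conclude that $W=S^\mu$
unless $\mu$ has this form. If it does, then $S^\mu$ is the kernel of
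$E_1^{(q)}\colon W\to kx_1^n$, and it remains to show that this map is nonzero. We
use a vector taken from \cite[\S3.1]{Jo1}, which extends examples in \cite{H2} and
\cite{N}:
$$u_{n,q}=f_{(q-1,q)}\,x_1^{\,n-2q+1}\in M^{(n-q,q)}.$$
Since $g_1(t)$ fixes $x_1$, formula \eqref{eq:count} gives
$$E_1^{(a)}u_{n,q}=\binom{q-1+a}{a}f_{(q-1+a,\,q-a)}\,x_1^{\,n-2q+1}.$$
This is zero for $a>q$. By \eqref{eq:binom} it is zero for $0<a<q$, and it is
$x_1^n$ for $a=q$. Thus $u_{n,q}\in W$ and $E_1^{(q)}u_{n,q}\neq0$.
\end{proof}

The main theorem follows at once.

\begin{thm}[Hemmer]\label{thm:main}
Let $\lambda\vdash d$ and $c\geq1$. Then
$$\HH^1(\Sigma_{p^cd},S^{p^c\lambda})\cong
\HH^1(\Sigma_{p^{c+1}d},S^{p^{c+1}\lambda}).$$
In particular \eqref{eq:main} holds.
\end{thm}

\begin{proof}
By Proposition \ref{prop:formula}, both sides are one-dimensional if $\lambda$ has
exactly two parts and $\lambda_2\in\{1,p,p^2,\dots\}$, and both are zero
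otherwise.
\end{proof}

\begin{rem}
An explicit realization of the isomorphism was asked for in
\cite[Problem 8.1.1]{H1}. In the nonzero case the submodule $S^{(n-q,q)}+ku_{n,q}$
of $M^{(n-q,q)}$ is a nonsplit extension, and an isomorphism is given by sending
the class of $u_{n,q}$ to that of $u_{pn,pq}$.
\end{rem}

\section{Stability in the first row}\label{sec:second}
\subsection{Removing the last letter}
For the second theorem we need to cancel a final $x_1$ from a word. We begin with
the well-known fact that highest weights are dominant.

\begin{lem}\label{lem:dominant}
If a nonzero $v\in M^\nu$ is fixed by all $g_i(t)$, then $\nu$ is a partition.
\end{lem}

\begin{proof}
Fix $i$ and a word $w$ occurring in $v$. Let $y_1,\dots,y_r$ be the basis of $V^*$
dual to the letters. Obtain a linear form $\phi$ on $V^{\otimes n}$ from $w$ by
replacing $x_{i+1}$ with $y_i+y_{i+1}$ and every other $x_j$ with $y_j$. On $M^\nu$
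it extracts the coefficient of $w$, so $\phi(g_i(-1)v)=\phi(v)\neq0$. But
$\phi\circ g_i(-1)$ is obtained from $w$ by replacing $x_i$ with $y_i-y_{i+1}$,
$x_{i+1}$ with $y_i$, and every other $x_j$ with $y_j$. It therefore vanishes on
words with more than $\nu_i$ letters $x_{i+1}$. Hence $\nu_{i+1}\leq\nu_i$.
\end{proof}

The next argument is modelled on the proof of the branching rule \cite[9.3]{J}.

\begin{lem}\label{lem:cancel}
Let $\mu\vdash n\geq1$ and $u\in M^\mu$. Suppose that $E_i^{(a)}u\in Ax_1$ for all
$i$ and all $a\geq1$. Then $u-u'x_1\in S^\mu$ for some $u'\in M^{\mu-\eps_1}$.
Consequently $E_i^{(a)}u=(E_i^{(a)}u')x_1$ for all $i$ and all $a\geq1$.
\end{lem}

\begin{proof}
Write $u=u_1x_1+\dots+u_mx_m$ and use induction on $m$. We may assume that $m>1$
and $u_m\neq0$. The words of $g_i(t)u$ that end in $x_m$ contribute
$(g_i(t)u_m)x_m$. Since $g_i(t)u-u\in Ax_1$, every $g_i(t)$ fixes $u_m$. So
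$\nu=\mu-\eps_m$ is a partition by Lemma \ref{lem:dominant}, and $u_m\in S^\nu$ by
Theorem \ref{thm:KIT}.

The partition $\mu$ arises from $\nu$ by lengthening one column from $m-1$ to $m$.
Let $e$ be the product of the $\omega$'s for the other columns. Then
$u_m=z\cdot(e\,\omega_{m-1})$ for some $z\in k\Sigma_{n-1}$, and
$s=z\cdot(e\,\omega_m)$ lies in $S^\mu$. Every word of $\omega_m-\omega_{m-1}x_m$
ends in one of $x_1,\dots,x_{m-1}$, so the same holds for $u-s$. Apply the
induction hypothesis to $u-s$.
\end{proof}

\begin{rem}\label{rem:KIT}
This argument also proves Theorem \ref{thm:KIT}, by induction on $n$. Each $g_i(t)$
acts on the span of $x_1,\dots,x_m$ with determinant one. So it fixes every
$\omega_m$, and hence fixes $S^\mu$ pointwise. Conversely, if all $g_i(t)$ fix
$u\in M^\mu$, then the step above works for $m=1$ too, with $\omega_0=1$, and
reduces $u$ to zero modulo $S^\mu$. It uses the converse only for partitions of
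$n-1$.
\end{rem}

\subsection{Inserting letters}
For a word $w$ of length $l$, let $\theta_m(w)$ be the sum, over all $m$-subsets
$P$ of $\{1,\dots,l+m\}$, of the word that has $x_1$ in the positions $P$ and
spells $w$ in the others. Since $g_i(t)$ fixes $x_1$, the linear map $\theta_m$
commutes with all $g_i(t)$ and all $E_i^{(a)}$. For a composition $\nu$,
\begin{equation}\label{eq:theta}
\theta_mf_\nu=\binom{\nu_1+m}{m}f_{\nu+m\eps_1}.
\end{equation}
These maps are analogous to the divided power operators that Nagpal and Snowden
\cite{NS} use to prove eventual periodicity. Maliakas and Stergiopoulou \cite{MS}
have extended the following theorem to degrees up to $2p-4$ and to
$q>d-\lambda_1$, using projective resolutions of Weyl modules.

\begin{thm}[Hemmer]\label{thm:second}
Let $\lambda\vdash d$, and let $q>d$ be a power of $p$. Then
$$\HH^1(\Sigma_d,S^\lambda)\cong\HH^1(\Sigma_{d+q},S^{\lambda+q\eps_1}).$$
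\end{thm}

\begin{proof}
Let $\mu$ be $\lambda$ or $\lambda+q\eps_1$. For $u\in Z^\mu$ define
$c(u)=(c_{i,a})$ by $E_i^{(a)}u=c_{i,a}f_{\mu+a\alpha_i}$, where $1\leq i<r$ and
$1\leq a\leq\lambda_{i+1}$. For larger $a$ the operator $E_i^{(a)}$ is zero on
$M^\mu$. So $c$ has kernel $S^\mu$, and by Proposition \ref{prop:Z} the first
cohomology of $S^\mu$ is $c(Z^\mu)/k\,c(f_\mu)$. We show that $c(Z^\mu)$ and
$c(f_\mu)$ are the same for the two choices of $\mu$.

Let $\nu$ be any composition of $d$. As $\nu_1<q$, the coefficient of $t^q$ in
$(1+t)^{\nu_1}(1+t^q)$ is $1$, so $\theta_qf_\nu=f_{\nu+q\eps_1}$. Thus $\theta_q$
maps $Z^\lambda$ into $Z^{\lambda+q\eps_1}$ and preserves $c$. It follows that
$c(f_\lambda)=c(f_{\lambda+q\eps_1})$ and
$c(Z^\lambda)\subseteq c(Z^{\lambda+q\eps_1})$.

For the other inclusion, define $\pi(ww')=w\,\theta_{q-1}(w')$ for words $w$ and
$w'$ of lengths $d$ and $q$. The linear map $\pi$ also commutes with all
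$E_i^{(a)}$. Sorting words by their last $q$ letters gives
$$f_{\nu+q\eps_1}=\sum_\kappa f_{\nu+q\eps_1-\kappa}\,f_\kappa,$$
where $\kappa$ runs over the compositions of $q$. In a nonzero term
$\kappa_1\geq1$, because at most $d<q$ letters differ from $x_1$. By
\eqref{eq:theta} and \eqref{eq:binom}, $\pi$ kills all these terms except the one
with $\kappa_1=q$, and
$$\pi f_{\nu+q\eps_1}=f_\nu\,x_1^{2q-1}.$$
Now let $v\in Z^{\lambda+q\eps_1}$ with $c(v)=(c_{i,a})$. Then
$\pi v\in M^{\lambda+(2q-1)\eps_1}$ satisfies
$$E_i^{(a)}\pi v=c_{i,a}\,f_{\lambda+a\alpha_i}\,x_1^{2q-1}.$$
Applying Lemma \ref{lem:cancel} $2q-1$ times gives $u\in M^\lambda$ with
$E_i^{(a)}u=c_{i,a}f_{\lambda+a\alpha_i}$. So $u\in Z^\lambda$ and $c(u)=c(v)$.
\end{proof}

\section{A further question}
\subsection{}
Hemmer conjectured \cite[Conj.~8.1.2]{H1} that
$\HH^i(\Sigma_{p^cd},S^{p^c\lambda})$ becomes independent of $c$ once $c$ exceeds a
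bound depending on $i$. Our argument does not reach $i>1$, since it describes only
the fixed points of $M^\mu/S^\mu$. The next case would involve the first
cohomology of this quotient.

\begin{prob}
Is there an analogue of Lemma \ref{lem:normalize} for classes in
$\HH^1(\Sigma_n,M^\mu/S^\mu)$ when all parts of $\mu$ are divisible by a large
power of $p$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{DG} S.~Donkin and H.~Geranios, \emph{First degree cohomology of Specht
modules and extensions of symmetric powers}, Adv. Math. \textbf{345} (2019),
618--701.

\bibitem{H1} D.~J. Hemmer, \emph{Cohomology and generic cohomology of Specht
modules for the symmetric group}, J. Algebra \textbf{322} (2009); arXiv:0803.3764.

\bibitem{H2} D.~J. Hemmer, \emph{A combinatorial approach to Specht module
cohomology}, arXiv:0910.5229.

\bibitem{J} G.~D. James, \emph{The representation theory of the symmetric groups},
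Lecture Notes in Math. 682, Springer, 1978.

\bibitem{Jo1} L.~Jolliffe, \emph{A combinatorial approach to first degree
cohomology of Specht modules}, arXiv:2010.09796.

\bibitem{Jo2} L.~Jolliffe, \emph{Universal $p$-ary designs}, arXiv:2012.04202.

\bibitem{MS} M.~Maliakas and D.-D. Stergiopoulou, \emph{A periodicity theorem for
extensions of Weyl modules}, arXiv:2211.06978.

\bibitem{NS} R.~Nagpal and A.~Snowden, \emph{Periodicity in the cohomology of
symmetric groups via divided powers}, Proc. Lond. Math. Soc. \textbf{116} (2018).

\bibitem{N} H.~T. Nguyen, \emph{Specht module cohomology and integral designs},
arXiv:1611.06907.

\bibitem{W} C.~Weber, \emph{First degree cohomology of Specht modules over fields
of odd positive characteristic}, J. Algebra \textbf{392} (2013).

\end{thebibliography}
\end{document}
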